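\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fC}{\mathfrak{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\fix}{fix}
\newcommand{\HP}{\operatorname{H}^1(k,\Pic\overline{X})}

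\title[The Hasse norm obstruction for $A_n$ and $S_n$ extensions]{The size of the obstruction to the Hasse norm principle for $A_n$ and $S_n$ extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/k$ be an extension of number fields whose normal closure has Galois group $A_n$ or $S_n$. Macedo and Newton computed the group that governs the Hasse norm principle for $K/k$ and weak approximation for $R^1_{K/k}\mathbb{G}_m$. Its $2$-primary part is elementary abelian, and they asked which ranks occur for a fixed $n$. We prove that the ranks form an interval $0,1,\dots,r(n)$ and that $r(n)\sim\frac12(\log_2 n)^2$. The earlier lower and upper bounds had orders $\log n$ and $n$. Each of these ranks is attained by a knot group over every number field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An extension of number fields $K/k$ satisfies the \emph{Hasse norm principle} (HNP) if each element of $k^*$ that is a local norm at all places is the norm of an element of $K^*$. Its failure is measured by the \emph{knot group}
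\[\fK(K/k)=(k^*\cap N_{K/k}\mathbb{A}_K^*)/N_{K/k}K^*.\]
Let $T=R^1_{K/k}\mathbb{G}_m$ be the norm one torus, let $A(T)=\prod_vT(k_v)/\overline{T(k)}$ be its defect of weak approximation, and let $X$ be a smooth compactification of $T$. Voskresenski\u{\i} \cite[Theorem 6]{Vos} established an exact sequence of finite abelian groups
\begin{equation}\label{eq:vosk}
0\to A(T)\to \HP^\sim\to\fK(K/k)\to0.
\end{equation}
This paper determines, asymptotically, how large these three groups can be when the normal closure of $K/k$ has alternating or symmetric Galois group.

\medskip
\noindent\textbf{Set-up.} Unless we say otherwise, $L/k$ is a Galois extension of number fields with group $G=A_n$ or $S_n$, where $n\ge8$. The letter $K$ denotes an intermediate field, $H=\Gal(L/K)$, and $T$ and $X$ are as above.
\medskip

The following results are known.
\begin{enumerate}[label=(\Roman*)]
\item If $[K:k]=n$ then $\HP=0$. This is due to Voskresenski\u{\i} and Kunyavski\u{\i} \cite{VK} for $S_n$ and to Macedo \cite{Mac} for $A_n$.
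\item For arbitrary $K$, Macedo and Newton \cite[Theorem 1.3]{MN} express $\fK(K/k)$ and $\HP$ in terms of $G$, $H$ and the decomposition groups; see Section~\ref{sec:prelim}.
\item\label{known3} They deduce that $\HP$ is an elementary abelian $2$-group, except that for $G=A_n$ it may also be $C_3$ or $C_6$. Each of these groups arises for some $n$ \cite[Theorem 1.4]{MN}. Each is also a knot group, and a defect of weak approximation, for some $n$ and some $k$ \cite[Proposition 7.3]{MN}.
\end{enumerate}
The cases $4\le n\le 7$ are settled completely in \cite{MN}. Hoshi, Kanai and Yamasaki have treated extensions of small degree \cite{HKY1,HKY2,HKY3} and the Galois groups $M_{11}$ and $J_1$ \cite{HKY4}.

Macedo and Newton ask which $2$-groups occur when $n$ is fixed \cite[Remark 6.12]{MN}. They note that the rank is at most $n/2$. Their construction with disjoint involutions \cite[Proposition 6.7]{MN} gives rank $\lfloor\log_2(n/4+1)\rfloor$. We know of no later improvement to either bound. Our main theorem shows that neither has the right order of magnitude, and finds the leading constant. Put
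\[\varepsilon(n)=y\,2^{-\sqrt y},\qquad\text{where } y=\log_2\log_2n,\]
so that $\varepsilon(n)\to0$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
There are integers $r(n)$, depending only on $n$, with the following properties.
\begin{enumerate}
\item\label{main1} For every Galois extension $L/k$ with group $A_n$ or $S_n$, $n\geq 8$, the groups $\HP_{(2)}$ attached to its intermediate fields are exactly the groups $C_2^j$ with $0\le j\le r(n)$.
\item\label{main2} We have $r(n)\sim\frac12(\log_2n)^2$. More precisely, there are absolute constants $c$ and $n_0$ such that
\[\Bigl(\frac12-c\,\varepsilon(n)\Bigr)(\log_2n)^2\le r(n)\le\frac12(\log_2n)^2\qquad\text{for all }n\ge n_0.\]
\end{enumerate}
\end{theorem}

By \eqref{eq:vosk}, the $2$-ranks of $\fK(K/k)$ and $A(T)$ add up to at most $r(n)$. The next theorem shows that this bound is attained without enlarging the base field. It also shows that, asymptotically, there is no other constraint on the two ranks.

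\begin{theorem}\label{thm:real}
Let $k$ be any number field and let $G=A_n$ or $S_n$ with $n\ge8$. Let $a,b\geq 0$ be integers, and suppose that either
\begin{enumerate}
\item\label{real1} $a\le r(n)$ and $b=0$; or
\item\label{real2} $n\ge n_0$ and $a+b\le\bigl(\frac12-c\,\varepsilon(n)\bigr)(\log_2n)^2$.
\end{enumerate}
Then there is an extension $K/k$, whose normal closure has Galois group $G$, such that
\[\fK(K/k)\cong C_2^a\qquad\text{and}\qquad A(T)\cong C_2^b.\]
\end{theorem}

Together with \ref{known3}, the two theorems give the following.

\begin{corollary}
Fix a number field $k$. Among the extensions $K/k$ whose normal closure has Galois group $S_n$, the maximum of $|\fK(K/k)|$ and the maximum of $|A(T)|$ are both of the form $n^{(1/2+o(1))\log_2n}$. The same holds for $A_n$.
\end{corollary}

\begin{example}\label{ex:selmer}
For $n\ge8$, the splitting field of $x^n-x-1$ over $\Q$ has a subfield $K$ with $\fK(K/\Q)\cong C_2^{r(n)}$. No subextension of an $S_n$ extension of any number field has a larger knot group.
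\end{example}

For $G=S_n$, Theorem~\ref{thm:main}\ref{main1} lists all values of $\HP$. For $G=A_n$ the list is completed by the next proposition, whose first part is implicit in \cite{MN}.

\begin{proposition}\label{prop:three}
Let $G=A_n$ with $n\ge8$.
\begin{enumerate}
\item Some $K$ has $\HP\cong C_6$ if and only if $n$ is a sum of distinct powers of $3$, an odd number of which have odd exponent.
\item Some $K$ has $\HP\cong C_3$ if and only if $n$ is such a sum and two of the exponents are consecutive.
\end{enumerate}
\end{proposition}

Most of the work goes into the lower bound in Theorem~\ref{thm:main}\ref{main2}. We need a $2$-group $H\le A_n$ with many quadratic characters that can be read off from the cycle type. The cycle type of $h\in H$ amounts to the sequence $\fix(h),\fix(h^2),\fix(h^4),\dots$ of fixed point counts. On $2^\ell$ points, about $\ell^2/2$ binary digits of this sequence are free to vary, and we want almost every one of them to record a character. The difficulty is that squaring kills the characters but only shifts the sequence. So an orbit that is meant to control one digit will, for many $h$, disturb other digits.

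With orbits of the shape $(\Z/2^t)^m$, for $m$ large, these disturbances are rare enough to be removed by an error-correcting code. Such orbits are far too big to use. The key step is to imitate their fixed point counts with cyclic orbits, up to errors that are confined to a small set of binary digits.

\begin{remark}
We do not obtain an exact formula for $r(n)$, or its second-order term. Our upper bound counts partitions of $n$ into powers of $2$. De Bruijn's estimate for their number \cite{dB} refines it to $r(n)\le\frac12x^2-x\log_2x+O(x)$, where $x=\log_2n$. We do not know whether this refinement is sharp.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} restates the formulae of Macedo--Newton and Drakokhrust--Platonov in terms of cycle types. Section~\ref{sec:construction} contains the main construction, which is purely combinatorial. Theorem~\ref{thm:main} and Proposition~\ref{prop:three} are proved in Section~\ref{sec:appl}. In Section~\ref{sec:examples} we construct the number fields of Theorem~\ref{thm:real} and justify Example~\ref{ex:selmer}.

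\subsection{Notation}
For a number field $k$, a place $v$ of $k$ and an abelian group $M$, we write:

\medskip
\begin{tabular}{ll}
$\Gamma_k$, $\Gamma_v$ & the absolute Galois groups of $k$ and $k_v$, with $\Gamma_v\le\Gamma_k$\\
$D_v$ & a decomposition group of $L/k$ at $v$\\
$M^\sim$ & the character group $\Hom(M,\mathbb{C}^*)$\\
$M[q]$, $M_{(p)}$ & the $q$-torsion and the $p$-primary part of $M$\\
$C_q$, $V_4$ & the cyclic group of order $q$ and the Klein four subgroup of $A_4$.
\end{tabular}
\medskip

\noindent Fixed points count as cycles of length $1$.

\section{Preliminaries on characters and cycle types}\label{sec:prelim}

The focal subgroup $\Phi^G(H)$ is generated by the elements $h_1^{-1}h_2$, where $h_1,h_2\in H$ are conjugate in $G$. Set $\fF(G,H)=(H\cap[G,G])/\Phi^G(H)$. The \emph{first obstruction} $\fF(L/K/k)$ is the cokernel of the natural map $\fK(L/k)\to\fK(K/k)$. Note that $[G,G]=A_n$ in our set-up.

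\begin{theorem}[Macedo and Newton]\label{thm:MN}
If $|H|$ is even, then
\[\HP^\sim\cong\fF(G,H)\qquad\text{and}\qquad\fK(K/k)\cong\fF(L/K/k).\]
If $|H|$ is odd, then $\HP^\sim\cong\fF(G,H)\times C_2$.
\end{theorem}

\begin{proof}
This is contained in \cite[Theorems 1.1 and 1.3]{MN}.
\end{proof}

For a place $v$, let $M_v=\bigoplus_x(H\cap xD_vx^{-1})^{\mathrm{ab}}$, where $x$ runs over representatives of $H\backslash G/D_v$. Let $\varphi_v\colon M_v\to H^{\mathrm{ab}}$ be induced by inclusion, and let $\kappa_v\colon M_v\to D_v^{\mathrm{ab}}$ be induced by $h\mapsto x^{-1}hx$.

\begin{theorem}[Drakokhrust and Platonov]\label{thm:DP}
The group $\fF(L/K/k)$ is isomorphic to the quotient of $\Ker(H^{\mathrm{ab}}\to G^{\mathrm{ab}})$ by the subgroup generated by all the $\varphi_v(\Ker\kappa_v)$.
\end{theorem}

\begin{proof}
This is \cite[Theorem 1]{DP}, restated in \cite[Theorem 4.5]{MN}.
\end{proof}

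\begin{definition}\label{def:r}
For $H\le A_n$, let $\fC(H)$ be the $\F_2$-vector space of homomorphisms $\chi\colon H\to\{\pm1\}$ such that $\chi(h)$ depends only on the cycle type of $h$. Define
\[r(n)=\max_{H\le A_n}\dim\fC(H).\]
We call $\chi\in\fC(H)$ \emph{compatible} with a subgroup $D\le S_n$ if there is a homomorphism $\chi_D\colon D\to\mathbb{C}^*$ such that $\chi_D(g)=\chi(h)$ whenever $g\in D$ and $h\in H$ have the same cycle type.
\end{definition}

Compatibility with $D$ passes to subgroups and to $S_n$-conjugates of $D$.

\begin{lemma}\label{lem:dual}
Let $H\le A_n$.
\begin{enumerate}
\item\label{dual1} We have $\fF(G,H)^\sim_{(2)}=\fC(H)$.
\item\label{dual2} If $H$ is a non-trivial $2$-group, then $\HP\cong\fC(H)$ and
\[\fK(K/k)^\sim\cong\{\chi\in\fC(H)\mid\chi\text{ is compatible with }D_v\text{ for all }v\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The left-hand side consists of the characters $\chi$ of $H$ of $2$-power order that agree on $G$-conjugate elements. It therefore contains $\fC(H)$. Conversely, such a $\chi$ is trivial on elements of odd order. An element $h$ of even order commutes with an odd permutation, namely one of its cycles. Hence its $G$-conjugacy class consists of all permutations of its cycle type, and in particular contains $h^{-1}$. So $\chi(h)=\pm1$, and this value depends only on the cycle type.

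(ii) The first claim follows from (i) and Theorem~\ref{thm:MN}. Since $H\le[G,G]$, Theorems~\ref{thm:MN} and~\ref{thm:DP} identify $\fK(K/k)^\sim$ with the group of characters $\chi$ of $H$ such that $\chi\circ\varphi_v$ vanishes on $\Ker\kappa_v$ for every $v$. This means that $\chi\circ\varphi_v=\chi_v\circ\kappa_v$ for some character $\chi_v$ of $D_v$, or equivalently that
\[\chi(xgx^{-1})=\chi_v(g)\qquad\text{whenever }x\in G,\ g\in D_v\text{ and }xgx^{-1}\in H.\]
Every cyclic subgroup of $G$ is conjugate to some $D_v$, by the Chebotarev density theorem. So such a $\chi$ agrees on $G$-conjugate elements, and lies in $\fC(H)$ by (i). Finally, elements of $2$-power order are $G$-conjugate exactly when they have the same cycle type. The displayed condition is therefore compatibility with $D_v$.
\end{proof}

\begin{lemma}\label{lem:harmless}
Let $H\le A_n$ be a $2$-group and let $D\le S_n$. Every $\chi\in\fC(H)$ is compatible with $D$ in each of the following cases:
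\begin{enumerate}
\item\label{harm1} $D$ has a normal subgroup of odd order with cyclic quotient;
\item\label{harm2} $D$ is abelian and $D\cap A_n$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a Sylow $2$-subgroup of $D$ in case (i), and of $D\cap A_n$ in case (ii). In both cases $C$ is cyclic and every character of $C$ extends to $D$. Moreover, every element of $D$ whose cycle type occurs in $H$ is $D$-conjugate to an element of $C$. So we may assume that $D=C$.

Choose $g\in C$ of largest order among the elements whose cycle type occurs in $H$, and let $h\in H$ have the cycle type of $g$. Every element of $C$ whose cycle type occurs in $H$ is then a power $g^e$, and has the cycle type of $h^e$. Any extension to $C$ of the character $g^e\mapsto\chi(h)^e$ will do.
\end{proof}

\section{Permutation actions that detect parity}\label{sec:construction}

By a \emph{$\Z^R$-set} we mean a finite set $\Omega$ on which $\Z^R$ acts through a finite $2$-group. Write $\fix_\Omega(z)$ for the number of fixed points of $z\in\Z^R$. The cycle type of $z$ and the sequence $(\fix_\Omega(2^jz))_{j\ge0}$ determine each other.

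\begin{definition}
A $\Z^R$-set $\Omega$ \emph{detects parity} if any two elements of $\Z^R$ with the same cycle type on $\Omega$ are congruent modulo $2\Z^R$.
\end{definition}

In this section $\ell$ is a sufficiently large integer, and
\[d=\bigl\lfloor\sqrt{\log_2\ell}\bigr\rfloor-1,\qquad m=2^d,\qquad\Delta=m^{d+1}.\]
Since $d(d+2)\le\log_2\ell$ and $\ell$ is large, we have
\begin{equation}\label{eq:params}
\Delta\le\ell/m,\qquad\ell^2\le2^m,\qquad d\ge8.
\end{equation}
Also $d^2/m\to0$ as $\ell\to\infty$. Our goal is the following.

\begin{theorem}\label{thm:construction}
For every sufficiently large $\ell$ there is a $\Z^R$-set $\Omega$ that detects parity, with
\[R\ge\Bigl(\frac12-\frac{11d^2}{m}\Bigr)\ell^2\qquad\text{and}\qquad\log_2|\Omega|\le\Bigl(1+\frac2m\Bigr)\ell.\]
\end{theorem}

We shall store one bit for each element of the triangle
\[I=\{(i,t)\in\Z^2\mid t\ge0,\ t+\Delta\le i<\ell\}.\]
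Its cardinality $N=\frac12(\ell-\Delta)(\ell-\Delta+1)$ satisfies
\begin{equation}\label{eq:N}
\frac{\ell^2}{2}-\frac{\ell^2}{m}\le N\le\frac{\ell^2}2.
\end{equation}

Errors will be measured by the signed binary weight, as in the theory of arithmetic codes. For $x\in\Z$, let $\|x\|$ be the least number of terms $\pm2^e$, with $e\ge0$, whose sum is congruent to $x$ modulo $2^{\ell+1}$. Then $\|-x\|=\|x\|$ and $\|x+x'\|\le\|x\|+\|x'\|$. For integers $b\ge0$, $B\ge1$ and $\eta$, binary expansion gives
\begin{equation}\label{eq:weight}
\|2^b\eta\|\le B\qquad\text{if }|\eta|\le2^B.
\end{equation}

\subsection{Imitating large orbits by cyclic orbits}

Let $U=\Q_2/\Z_2$. For $f\ge1$ define $\psi_f\colon U^f\to\{0,\pm1\}$ by
\[\psi_f(w)=\begin{cases}1&\text{if }w=0,\\-1&\text{if }w=(\frac12,0,\dots,0),\\0&\text{otherwise.}\end{cases}\]
The first lemma halves the number of variables at the cost of an error of at most $1$, however many terms are used. It relies on the maps $(x,y)\mapsto x+\beta y$, whose finite field analogues are familiar from spreads and universal hashing.

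\begin{lemma}\label{lem:halve}
For all integers $f\ge1$ and $s\ge0$ there is a family of $2^{fs}$ homomorphisms $\gamma\colon U^{2f}\to U^f$ such that
\[\Bigl|\sum_\gamma\psi_f(\gamma w)-2^{fs}\psi_{2f}(w)\Bigr|\le1\qquad\text{for all }w\in U^{2f}.\]
\end{lemma}

\begin{proof}
Let $E/\Q_2$ be the unramified extension of degree $f$, with ring of integers $\mathcal O$. A $\Z_2$-basis of $\mathcal O$ identifies $U^f$ with $E/\mathcal O$. Write $w=(x,y)$ with $x,y\in U^f$. Take the maps $\gamma(w)=x+\beta y$, where $\beta$ runs over a set of representatives of $\mathcal O/2^s\mathcal O$.

If $y=0$, then every term equals $\psi_f(x)=\psi_{2f}(w)$, and the difference is $0$.

Otherwise $\psi_{2f}(w)=0$. Let $2^j$ be the order of $y$, so that $j\ge1$. Since $2$ is a uniformizer of $\mathcal O$, the map $\beta\mapsto\beta y$ induces an isomorphism $\mathcal O/2^j\mathcal O\to U^f[2^j]$. If $j\le s$, the points $x+\beta y$ cover the coset $x+U^f[2^j]$ uniformly. This coset contains both or neither of $0$ and $(\frac12,0,\dots,0)$, so the sum is $0$. If $j>s$, the points $x+\beta y$ are distinct, so the sum is $0$ or $\pm1$.
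\end{proof}

We apply this $d$ times to pass from $m$ variables to one. The freedom to choose $s$ at each stage lets us decide in which binary digits the errors occur. For $i\ge0$ and $0\le e\le d$, let $b_e(i)$ be the largest multiple of $m^{e+1}$ not exceeding $i$.

\begin{lemma}\label{lem:iterate}
For every integer $i\ge\Delta$ there are an integer $i'$ with $i-\Delta<i'\le i$ and a family $\mathcal G_i$ of $2^{i-i'}$ homomorphisms $U^m\to U$ with the following property. For every $w\in U^m$ there are integers $\eta_1,\dots,\eta_d$ with $|\eta_e|\le2^{m^e}$ such that
\[2^{i'}\sum_{\gamma\in\mathcal G_i}\psi_1(\gamma w)=2^i\psi_m(w)+\sum_{e=1}^d2^{b_e(i)}\eta_e.\]
\end{lemma}

\begin{proof}
Write $b_e=b_e(i)$, $i_e=i-b_0+b_e$ and $m_e=m/2^e$. Then $i_0=i$ and $m_d=1$. For $1\le e\le d$, the difference $i_{e-1}-i_e=b_{e-1}-b_e$ is a non-negative multiple of $m$, and hence of $m_e$. Lemma~\ref{lem:halve}, with $f=m_e$ and $s=(i_{e-1}-i_e)/m_e$, gives a family $\mathcal B_e$ of $2^{i_{e-1}-i_e}$ homomorphisms $U^{m_{e-1}}\to U^{m_e}$.

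Let $\mathcal A_e$ be the family of all composites $\gamma_e\circ\dots\circ\gamma_1$ with $\gamma_j\in\mathcal B_j$, counted with multiplicity. It has $2^{i-i_e}$ members, and $\mathcal A_0$ consists of the identity. Put
\[\sigma_e=2^{i_e}\sum_{\gamma\in\mathcal A_e}\psi_{m_e}(\gamma w),\]
so that $\sigma_0=2^i\psi_m(w)$. Then
\[\sigma_e-\sigma_{e-1}=2^{i_e}\sum_{\gamma\in\mathcal A_{e-1}}\Bigl(\sum_{\gamma'\in\mathcal B_e}\psi_{m_e}(\gamma'\gamma w)-2^{i_{e-1}-i_e}\psi_{m_{e-1}}(\gamma w)\Bigr).\]
Each bracket is $0$ or $\pm1$. Hence $\sigma_e-\sigma_{e-1}$ is divisible by $2^{b_e}$, and
\[|\sigma_e-\sigma_{e-1}|\le2^{i_e}2^{i-i_{e-1}}=2^{b_e}2^{i-b_{e-1}}\le2^{b_e}2^{m^e}.\]
Take $i'=i_d$ and $\mathcal G_i=\mathcal A_d$, and sum over $e$. Note that $0\le i-i'=b_0-b_d<\Delta$.
\end{proof}

Many values of $i$ share the same $b_e(i)$. Their errors therefore pile up in the same digits, and the total error has small weight.

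\begin{proposition}\label{prop:imitate}
Suppose that homomorphisms $\alpha_p^+,\alpha_p^-\colon\Z^R\to U^m[2^{t+1}]$ are given for each $p=(i,t)\in I$. Put $g_p(z)=\psi_m(\alpha_p^+z)-\psi_m(\alpha_p^-z)$. Then there is a $\Z^R$-set $\Omega_0$ with $|\Omega_0|\le\ell^22^{\ell+\Delta+2}$, all of whose orbits have fewer than $2^\ell$ points, such that
\[\Bigl\|\fix_{\Omega_0}(z)-\sum_{p=(i,t)\in I}2^ig_p(z)\Bigr\|\le\frac{2d\ell}{m}\qquad\text{for all }z\in\Z^R.\]
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lem:iterate}, define
\[F(z)=\sum_{p=(i,t)\in I}\ \sum_{\gamma\in\mathcal G_i}2^{i'}\bigl(\psi_1(\gamma\alpha_p^+z)-\psi_1(\gamma\alpha_p^-z)\bigr).\]
Apply that lemma to the $2N$ elements $\alpha_p^\pm z$, and collect the errors according to $e$ and $b=b_e(i)$. This gives
\[F(z)-\sum_{p=(i,t)\in I}2^ig_p(z)=\sum_{e=1}^d\sum_b2^b\eta_{e,b},\qquad|\eta_{e,b}|\le2N\cdot2^{m^e}\le2^{2m^e},\]
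where the last inequality uses $2N\le\ell^2\le2^m$. Since $\Delta\le i<\ell$, the index $b$ runs over positive multiples of $m^{e+1}$ less than $\ell$. There are at most $\ell/m^{e+1}$ of these. By \eqref{eq:weight}, the weight of the right-hand side is at most
\[\sum_{e=1}^d\frac{\ell}{m^{e+1}}\cdot2m^e=\frac{2d\ell}m.\]

It remains to find $\Omega_0$ with $\fix_{\Omega_0}\equiv F\pmod{2^{\ell+1}}$. For a homomorphism $\alpha\colon\Z^R\to U[2^s]$, let $\Omega(\alpha,s)$ be the set $U[2^s]$ with $z$ acting as translation by $\alpha z$. Then $z$ has $2^s$ fixed points if $\alpha z=0$, and none otherwise. Hence
\begin{equation}\label{eq:psi1}
2^s\psi_1(\alpha z)=2\fix_{\Omega(\alpha,s)}(z)-\fix_{\Omega(2\alpha,s)}(z).
\end{equation}
For $p=(i,t)\in I$ we have $i'>i-\Delta\ge t$, so each $\gamma\alpha_p^\pm$ takes values in $U[2^{i'}]$. By \eqref{eq:psi1}, $F$ is an integer linear combination of at most $4N2^\Delta$ functions $\fix_{\Omega(\alpha,s)}$ with $s<\ell$.

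The values of $\fix_{\Omega(\alpha,s)}$ are divisible by $2^s$. So we may replace its coefficient by the least non-negative residue modulo $2^{\ell+1-s}$ without changing $F$ modulo $2^{\ell+1}$. Let $\Omega_0$ be the disjoint union of the sets $\Omega(\alpha,s)$ with these residues as multiplicities. Each term contributes fewer than $2^{\ell+1}$ points, so $|\Omega_0|\le4N2^{\Delta+\ell+1}\le\ell^22^{\ell+\Delta+2}$.
\end{proof}

\subsection{Correcting the errors}

Order $I$ first by $t$ and then by $i$. An \emph{interval vector} in $\F_2^I$ is the indicator function of a set of consecutive elements of $I$. Put
\[W=\lfloor5d\ell^2/m\rfloor,\qquad R=N-2dW-1.\]
By \eqref{eq:N}, we have $R\ge(\frac12-11d^2/m)\ell^2>0$. The next lemma is a variant of the Gilbert--Varshamov bound for linear codes \cite{Var}, with the usual proof by random choice.

\begin{lemma}\label{lem:code}
There are homomorphisms $\lambda_p\colon\Z^R\to\Z$ and $u_p\colon\Z^R\to\Z^{m-1}$, for $p\in I$, such that every $z\in\Z^R\setminus2\Z^R$ has the following properties:
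\begin{enumerate}
\item\label{code1} $u_p(z)\in2\Z^{m-1}$ for at most $2\ell^2/m$ indices $p$;
\item\label{code2} the vector $(\lambda_p(z)\bmod2)_{p\in I}$ is not a sum of $W$ or fewer interval vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E\subset\F_2^I\cong\F_2^N$ be the set of sums of at most $W$ interval vectors. The injective linear map $(y_1,\dots,y_N)\mapsto(y_1,y_2-y_1,\dots,y_N-y_{N-1})$ sends each interval vector to a vector with at most two non-zero entries. As $\ell$ is large, $\ell^2/m\le W\le N/2$. Therefore
\[|\mathcal E|\le\sum_{j\le2W}\binom Nj\le\Bigl(\frac{\mathrm{e}N}{2W}\Bigr)^{2W}\le m^{2W}=2^{2dW}.\]

Choose all matrix entries of the $\lambda_p$ and $u_p$ independently and uniformly from $\{0,1\}$. Fix a non-zero class $z$ in $\Z^R/2\Z^R$. The reductions modulo $2$ of the $\lambda_p(z)$ and $u_p(z)$ are independent and uniformly distributed. A union bound over subsets of $I$ shows that (i) fails with probability at most
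\[2^N2^{-(m-1)\cdot2\ell^2/m}\le2^{N-\ell^2}\le2^{-N}.\]
Property (ii) fails with probability $|\mathcal E|2^{-N}$. So the probability that some class violates (i) or (ii) is at most $(2^R-1)(1+2^{2dW})2^{-N}<1$.
\end{proof}

\begin{lemma}\label{lem:carry}
Let $0\le Z,Z'<2^{\ell+1}$ be integers. The set of positions at which the binary digits of $Z$ and $Z'$ differ is a symmetric difference of at most $\|Z-Z'\|$ intervals of $\{0,\dots,\ell\}$.
\end{lemma}

\begin{proof}
One passes from $Z'$ to $Z$ by adding $\|Z-Z'\|$ terms $\pm2^e$ modulo $2^{\ell+1}$. Each such addition flips exactly the digits in a (possibly empty) block of consecutive positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Take $\lambda_p$ and $u_p$ from Lemma~\ref{lem:code}. For $p=(i,t)\in I$ define homomorphisms $\Z^R\to U^m[2^{t+1}]$ by
\[\alpha_p^+z=\Bigl(\frac{\lambda_p(z)}{2^{t+1}},\frac{u_p(z)}{2^t}\Bigr),\qquad\alpha_p^-z=\Bigl(\frac{\lambda_p(z)}{2^{t+1}},\frac{u_p(z)}{2^{t+1}}\Bigr).\]
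The function $g_p$ of Proposition~\ref{prop:imitate} is then
\begin{equation}\label{eq:gp}
g_p(z)=\begin{cases}\psi_1\bigl(\lambda_p(z)/2^{t+1}\bigr)&\text{if }u_p(z)\in2^t\Z^{m-1}\setminus2^{t+1}\Z^{m-1},\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $\Omega_0$ be the set given by that proposition. Let $\Omega$ be the disjoint union of $\Omega_0$ and $R$ copies of $\Z/2^{\ell+1}$, where $z$ acts on the $s$th copy by adding its coordinate $z_s$. By \eqref{eq:params},
\[|\Omega|\le\ell^22^{\ell+\Delta+3}\le2^{\ell+\Delta+m+3}\le2^{\ell+2\Delta}\le2^{\ell+2\ell/m}.\]
We have already checked the bound on $R$, so it remains to show that $\Omega$ detects parity.

Suppose that $z$ and $z'$ have the same cycle type on $\Omega$. An element of $\Z^R$ has a cycle of length $2^{\ell+1}$ exactly when it lies outside $2\Z^R$. Thus either both $z$ and $z'$ lie in $2\Z^R$, and we are done, or neither does. Assume the latter. Fixed point counts on $\Omega\setminus\Omega_0$ are multiples of $2^{\ell+1}$, so
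\begin{equation}\label{eq:same}
\fix_{\Omega_0}(2^jz)\equiv\fix_{\Omega_0}(2^jz')\pmod{2^{\ell+1}}\qquad\text{for all }j\ge0.
\end{equation}
For $0\le j<\ell$ put
\[Y_j(z)=\sum_{i\,:\,(i,j)\in I}2^i(-1)^{\lambda_{(i,j)}(z)}.\]
We compare $Y_j(z)$ with $\sum_p2^ig_p(2^jz)$, using \eqref{eq:gp}. Let $p=(i,t)\in I$.
\begin{itemize}
\item If $u_p(z)\notin2\Z^{m-1}$, then $g_p(2^jz)$ equals $(-1)^{\lambda_p(z)}$ for $j=t$ and vanishes for $j\ne t$. So $p$ contributes equally to the two sums, for every $j$.
\item If $u_p(z)\in2\Z^{m-1}$, then $g_p(2^jz)$ is non-zero for at most one $j$, and there it equals $\pm1$. So, over all $j$ together, $p$ contributes at most two terms $\pm2^i$ to the differences between the two sums.
\end{itemize}
By Lemma~\ref{lem:code}\ref{code1}, the second case occurs at most $2\ell^2/m$ times. Applying Proposition~\ref{prop:imitate} to each $2^jz$, we obtain
\[\sum_{j=0}^{\ell-1}\bigl\|\fix_{\Omega_0}(2^jz)-Y_j(z)\bigr\|\le\frac{(2d+4)\ell^2}{m}.\]
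The same holds for $z'$. Since $4d+8\le5d$ and weights are integers, \eqref{eq:same} gives
\begin{equation}\label{eq:close}
\sum_{j=0}^{\ell-1}\|Y_j(z)-Y_j(z')\|\le W.
\end{equation}

Let $Z_j(z)$ be the sum of the powers $2^{i+1}$ for which $(i,j)\in I$ and $\lambda_{(i,j)}(z)$ is odd. Then $0\le Z_j(z)<2^{\ell+1}$ and $Y_j(z)-Y_j(z')=Z_j(z')-Z_j(z)$. For $(i,j)\in I$, the digits of $Z_j(z)$ and $Z_j(z')$ in position $i+1$ differ exactly when $\lambda_{(i,j)}(z-z')$ is odd. For fixed $j$, an interval of positions cuts out a set of consecutive elements of $I$. So Lemma~\ref{lem:carry} and \eqref{eq:close} show that $(\lambda_p(z-z')\bmod2)_{p\in I}$ is a sum of at most $W$ interval vectors. By Lemma~\ref{lem:code}\ref{code2}, $z-z'\in2\Z^R$.
\end{proof}

\begin{corollary}\label{cor:n}
There are absolute constants $c>0$ and $n_0\geq 64$ such that for every $n\ge n_0$ there is a $\Z^R$-set $\Omega$ that detects parity, with
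\[R\ge\Bigl(\frac12-c\,\varepsilon(n)\Bigr)(\log_2n)^2\qquad\text{and}\qquad|\Omega|\le\frac{n}{(\log_2n)^3}.\]
\end{corollary}

\begin{proof}
Write $x=\log_2n$ and $\varepsilon=\varepsilon(n)$. Apply Theorem~\ref{thm:construction} with $\ell=\lfloor(1-\varepsilon)x\rfloor$. Then $d=\sqrt{\log_2x}+O(1)$, so $d^2/m=O(\varepsilon)$ and $1/m=o(\varepsilon)$. Also $\ell^2=(1-O(\varepsilon))x^2$, which gives the bound on $R$. For large $n$,
\[\log_2|\Omega|\le(1+2/m)(1-\varepsilon)x\le x-\varepsilon x/2\le x-3\log_2x.\qedhere\]
\end{proof}

These are the constants $c$ and $n_0$ of Theorems~\ref{thm:main} and~\ref{thm:real}.

\section{Applications to $A_n$ and $S_n$ extensions}\label{sec:appl}

\subsection{The $2$-primary part}

\begin{lemma}\label{lem:interval}
For $0\le j\le r(n)$ there is a non-trivial $2$-subgroup $H\le A_n$ with $\dim\fC(H)=j$.
\end{lemma}

\begin{proof}
For $j=0$ take $H=V_4$. Its three involutions have the same cycle type and their product is $1$, so $\fC(H)=0$.

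A quadratic character of a finite group is determined by its restriction to a Sylow $2$-subgroup. So the maximum in Definition~\ref{def:r} is attained by a $2$-group $H_0$. Choose a chain $H_0>H_1>\dots>1$ in which every index is $2$. The restriction map $\fC(H_i)\to\fC(H_{i+1})$ has kernel of order at most $2$, so $\dim\fC(H_i)$ falls by at most $1$ at each step. It starts at $r(n)$ and ends at $0$, and hence takes every value $j$ with $1\le j\le r(n)$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $\Omega$ be a $\Z^R$-set that detects parity, and let $\pi(z)$ be the permutation of $\Omega$ induced by $z$. Suppose that $2|\Omega|\le n$. Let $H\le A_n$ consist of the permutations $(\pi(z),\pi(z))$ of two disjoint copies of $\Omega$, fixing the remaining points. Then pulling back to $\Z^R$ identifies $\fC(H)$ with $\Hom(\Z^R,\{\pm1\})$.
\end{lemma}

\begin{proof}
The cycle type of $(\pi(z),\pi(z))$ determines that of $\pi(z)$, and hence determines $z$ modulo $2\Z^R$. So every homomorphism $\Z^R\to\{\pm1\}$ factors through $H$ and depends only on the cycle type.
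\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r(n)$ be as in Definition~\ref{def:r}.

(i) The groups $C_2^j$ with $j\le r(n)$ all occur, by Lemmas~\ref{lem:interval} and~\ref{lem:dual}\ref{dual2}. Conversely, let $H\le G$ be arbitrary and apply Theorem~\ref{thm:MN}. If $|H|$ is odd then $\HP_{(2)}\cong C_2$, and the subgroup $\langle(1\,2)(3\,4)\rangle$ shows that $r(n)\ge1$. If $|H|$ is even then $\HP^\sim\cong(H\cap A_n)/\Phi^G(H)$. This is a quotient of $\fF(G,H\cap A_n)$, whose $2$-primary part is dual to $\fC(H\cap A_n)$ by Lemma~\ref{lem:dual}\ref{dual1}. So $\HP_{(2)}$ is elementary abelian of rank at most $r(n)$.

(ii) The lower bound follows from Corollary~\ref{cor:n} and Lemma~\ref{lem:double}. For the upper bound, let $H\le A_n$ be a $2$-group with $\dim\fC(H)=r(n)$. The evaluation map $H\to\fC(H)^\sim$ is surjective and depends only on the cycle type. Hence $2^{r(n)}$ is at most the number of partitions of $n$ into powers of $2$. Put $x=\log_2n$ and $J=\lfloor x\rfloor$. Such a partition is determined by the multiplicities of the parts $2,4,\dots,2^J$, so
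\[2^{r(n)}\le\prod_{j=1}^J\Bigl(1+\frac n{2^j}\Bigr)=2^{Jx-J(J+1)/2}\prod_{j=1}^J\Bigl(1+\frac{2^j}n\Bigr)\le2^{x^2/2-J/2}\,\mathrm{e}^2.\]
For $n\ge64$ we have $2^{J/2}\ge8>\mathrm{e}^2$, and so $r(n)\le x^2/2$.
\end{proof}

\subsection{The $3$-primary part}
Call $n$ \emph{admissible} if it is a sum of distinct powers of $3$, an odd number of which have odd exponent.

\begin{proposition}[Macedo and Newton]\label{prop:MN3}
Let $n\ge8$ and $H\le A_n$.
\begin{enumerate}
\item If $3$ divides $|\fF(A_n,H)|$, then $\fF(A_n,H)\cong C_3$ and $n$ is admissible.
\item If $H_3$ is a Sylow $3$-subgroup of $H$, then $\fF(A_n,H)_{(3)}\cong\fF(A_n,H_3)$.
\item If $n$ is admissible and the cycle lengths of $h\in A_n$ are distinct powers of $3$, then $\fF(A_n,\langle h\rangle)\cong C_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is in \cite[Propositions 6.6 and 6.11]{MN}, part (ii) is in \cite[Corollary 1.6]{MN}, and part (iii) is shown in the proof of \cite[Proposition 6.11]{MN}.
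\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Part (i) follows from Theorem~\ref{thm:MN} and Proposition~\ref{prop:MN3}. The same results show that $C_3$ occurs if and only if $3$ divides $|\fF(A_n,H)|$ for some $H$ of even order, and that this forces $n$ to be admissible. So assume that $n$ is admissible.

Suppose that $3^i$ and $3^{i+1}$ both occur in the expansion of $n$. Let $A_4\wr C_{3^i}$ act on $4\cdot3^i$ points, and let $\sigma$ generate $C_{3^i}$. The element $((1\,2\,3),1,\dots,1)\sigma$ has two cycles, of lengths $3^i$ and $3^{i+1}$, and it normalizes $V=V_4^{3^i}$. Adding disjoint cycles on the other points, we obtain $h\in A_n$ that normalizes $V$ and whose cycle lengths are distinct powers of $3$. The group $H=V\rtimes\langle h\rangle$ has even order, and $3$ divides $|\fF(A_n,H)|$ by Proposition~\ref{prop:MN3}.

Conversely, suppose that $|H|$ is even and that $\chi$ is a character of $H$ of order $3$ which agrees on $A_n$-conjugate elements. Let $P\le\Ker\chi$ be a Sylow $2$-subgroup of $H$. By the Frattini argument, $P$ is normalized by some $h\in H$ of $3$-power order with $\chi(h)\ne1$. Since $h$ is not $A_n$-conjugate to $h^{-1}$, it commutes with no odd permutation. Its cycle lengths are therefore distinct, and so they are the terms in the expansion of $n$.

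Let $V$ be the $2$-torsion subgroup of the centre of $P$, and let $O$ be a $V$-orbit with $|O|>1$. The element $h$ permutes the $V$-orbits. Let $3^i$ be the number of translates of $O$ under $\langle h\rangle$, and put $g=h^{3^i}$. Cycles of $g$ on $O$ of length $3^e$ correspond bijectively to cycles of $h$ of length $3^{i+e}$ that meet $O$. In particular, the cycles of $g$ on $O$ have distinct lengths.

As $|O|$ is a power of $2$, the element $g$ fixes a point of $O$. Using this point, identify $O$ with a quotient of $V$; then $g$ acts linearly on $O$. Let $3^e>1$ be the second shortest cycle length of $g$ on $O$. The fixed space of $g^{3^e}$ has $1+3^e$ elements. This number is a power of $2$ and is not divisible by $8$, so $e=1$. Thus $h$ has cycles of lengths $3^i$ and $3^{i+1}$.
\end{proof}

\section{Examples over a given number field}\label{sec:examples}

We need extensions of $k$ whose decomposition groups are prescribed at finitely many places and are covered by Lemma~\ref{lem:harmless} at all the others. We obtain them by specializing Mestre's covers. This way of controlling inertia is standard; see for instance \cite{KNS}.

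\begin{theorem}[Mestre]\label{thm:mestre}
Let $n\ge5$ be odd. There is a non-empty Zariski open set of monic polynomials of degree $n$ with the following property. For every $P\in k[x]$ in this set there is $Q\in k[x]$, coprime to $P$ and of degree less than $n$, such that the cover $P/Q\colon\mathbb{P}^1\to\mathbb{P}^1$ has geometric monodromy group $A_n$ and all its non-trivial inertia groups are generated by $3$-cycles.
\end{theorem}

\begin{proof}
This is proved in \cite{Mes}; an exposition is given in \cite[\S9.3]{Ser}.
\end{proof}

\begin{proposition}\label{prop:fields}
Let $n\ge8$, let $\theta\colon\Gamma_k\to S_n$ be a continuous homomorphism, and let $\Sigma_0$ be a finite set of places of $k$. Put $G=A_n$ if $\theta(\Gamma_k)\le A_n$, and $G=S_n$ otherwise. Then there are a Galois extension $L/k$ with group $G$ and a finite set $\Sigma\supset\Sigma_0$, containing the infinite places, such that:
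\begin{enumerate}
\item for $v\in\Sigma$, the group $D_v$ is $S_n$-conjugate to $\theta(\Gamma_v)$;
\item for $v\notin\Sigma$, the inertia group at $v$ has order $1$ or $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be the \'etale $k$-algebra of degree $n$ defined by $\theta$. Put $E'=E$ if $n$ is odd and $E'=E\times k$ if $n$ is even. The map that sends an element of $E'$ to its characteristic polynomial is a dominant morphism of affine spaces. So $E'\cong k[x]/(P)$ for some separable $P$ to which Theorem~\ref{thm:mestre} applies. Let $Q$ be as in that theorem.

If $n$ is odd, set $F(t,x)=P(x)-tQ(x)$. If $n$ is even, let $x_0\in k$ be the root of $P$ that corresponds to the factor $k$, and set
\[F(t,x)=\frac{1}{x-x_0-t}\Bigl(P(x)-\frac{P(x_0+t)}{Q(x_0+t)}\,Q(x)\Bigr).\]
In both cases $F$ is a monic polynomial of degree $n$ in $x$, its coefficients are regular at $t=0$, and $k[x]/(F(0,x))\cong E$. Its splitting field over $\overline k(t)$ has group $A_n$, with inertia groups of order $1$ or $3$. Indeed, for even $n$ we have simply passed to the fixed field of a point stabilizer in $A_{n+1}$.

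It follows that the discriminant of $F$ is $\delta$ times a square in $k(t)$, for some $\delta\in k^*$. Setting $t=0$ shows that $\delta$ is the discriminant of $E$, up to squares. So $F$ has Galois group $G$ over $k(t)$. Its splitting field is a regular $A_n$ extension of $k'(t)$, where $k'=k(\sqrt\delta)$.

We now use Beckmann's theorem \cite[Proposition 4.2]{Bec}, in the form given in \cite[\S2.2.3]{Leg}. For a regular Galois extension of $k'(t)$, it provides a finite set of primes outside which every ramification index, in every specialization at a non-branch point, divides a ramification index of the extension. Choose $\Sigma$ to contain $\Sigma_0$, the infinite places, the places ramified in $k'/k$, and the places below this finite set.

Hilbert's irreducibility theorem is compatible with weak approximation \cite{Eke}. So there is a non-branch point $t_0\in k$, as close to $0$ as we wish at every $v\in\Sigma$, such that $F(t_0,x)$ is separable with Galois group $G$. Let $L$ be its splitting field. Then (ii) holds by the choice of $\Sigma$. If $t_0$ is close enough to $0$, Krasner's lemma (or continuity of roots, at an infinite place) gives $k_v[x]/(F(t_0,x))\cong E\otimes_kk_v$ for all $v\in\Sigma$. This proves (i).
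\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
In both cases we shall take $K=L^H$ for a non-trivial $2$-group $H\le A_n$. Since $G$ has no non-trivial normal $2$-subgroup, $L$ will be the normal closure of $K/k$.

\emph{Case \ref{real1}.} Let $\theta$ be trivial if $G=A_n$, and a surjection onto the group generated by a transposition if $G=S_n$. Take $L$ from Proposition~\ref{prop:fields}. Every $D_v$ then satisfies the hypothesis of Lemma~\ref{lem:harmless}\ref{harm1}. Take $H$ from Lemma~\ref{lem:interval} with $j=a$. By Lemma~\ref{lem:dual}\ref{dual2}, both $\fK(K/k)$ and $\HP$ are isomorphic to $C_2^a$. So $A(T)=0$ by \eqref{eq:vosk}.

\emph{Case \ref{real2}.} By the first case we may assume that $a+b\ge1$. Put $x=\log_2n$. Restricting the action in Corollary~\ref{cor:n} to the first $a+b$ coordinates gives a $\Z^{a+b}$-set $\Omega$ that detects parity, with $2\le|\Omega|\le n/x^3$. Let $q$ be the power of $2$ with $|\Omega|<q\le2|\Omega|$.

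Let $\Omega'$ be the disjoint union of $\Omega$ and $a$ copies of $\Z/q$, where $z$ acts on the $s$th copy by adding $z_s$. Then $\fix_\Omega(z)$ is the least non-negative residue of $\fix_{\Omega'}(z)$ modulo $q$, so $\Omega'$ also detects parity. Let $\pi(z)$ be the permutation of $\Omega'$ induced by $z$. Since $x\ge6$,
\[3|\Omega'|+2\le3(x^2+1)n/x^3+2\le n.\]
So $\{1,\dots,n\}$ contains three disjoint copies of $\Omega'$ and two further points. Let $\tau$ be the transposition of these two points. Writing permutations of the three copies as triples, define
\begin{align*}
H&=\{(\pi(z),\pi(z),1)\mid z\in\Z^{a+b}\},\\
B&=\{(\pi(y),\pi(y'),\pi(-y-y'))\mid y,y'\in0\times\Z^b\}.
\end{align*}
Both are abelian $2$-subgroups of $A_n$. By Lemma~\ref{lem:double}, $\fC(H)=\Hom(\Z^{a+b},\{\pm1\})$. Let $e_1,\dots,e_{a+b}$ be the standard basis of $\Z^{a+b}$. For $a<s\le a+b$, let $B_s\le B$ be generated by
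\[(\pi(e_s),\pi(-e_s),1)\qquad\text{and}\qquad(1,\pi(e_s),\pi(-e_s)).\]
We make two observations about a character $\chi\in\fC(H)$.
\begin{enumerate}[label=(\alph*)]
\item \emph{If $\chi$ is compatible with $B_s$, then $\chi(e_s)=1$.} The two generators of $B_s$ and their product all have the cycle type of $(\pi(e_s),\pi(e_s),1)$. Hence $\chi(e_s)^2=\chi(e_s)$.
\item \emph{If $\chi(e_s)=1$ for all $s>a$, then $\chi$ is compatible with $B\times\langle\tau\rangle$.} No element of $B\times\langle\tau\rangle$ has a cycle of length $q$. So if $(\pi(z),\pi(z),1)$ has the cycle type of such an element, then $z_1,\dots,z_a$ are even and $\chi(z)=1$. The trivial character of $B\times\langle\tau\rangle$ therefore has the required property.
\end{enumerate}

Choose distinct finite places $v_s$, for $a<s\le a+b$, which do not divide $2$ and which split completely in $k(\mu_q)$. Then $\Gamma_{v_s}$ has a quotient $(\Z/q)^2$, and hence surjects onto $B_s$. If $G=S_n$, choose one more finite place $v_0\nmid2$ and a surjection $\Gamma_{v_0}\to\langle\tau\rangle$.

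By the Grunwald--Wang theorem \cite[Chapter X, Theorem 5]{AT}, homomorphisms to a finite abelian group that are prescribed at finitely many places not dividing $2$ are the restrictions of a global homomorphism. We obtain $\theta\colon\Gamma_k\to B$ if $G=A_n$, and $\theta\colon\Gamma_k\to B\times\langle\tau\rangle$ if $G=S_n$, with $\theta(\Gamma_{v_s})=B_s$. In the second case the image of $\theta$ is not contained in $A_n$.

Take $L$ from Proposition~\ref{prop:fields}, with $\Sigma_0$ the set of the chosen places. Each $D_{v_s}$ with $s>a$ is $S_n$-conjugate to $B_s$. Every $D_v$ either is $S_n$-conjugate to a subgroup of $B\times\langle\tau\rangle$ or satisfies the hypothesis of Lemma~\ref{lem:harmless}\ref{harm1}. By (a), (b) and Lemma~\ref{lem:dual}\ref{dual2},
\[\fK(K/k)^\sim\cong\{\chi\in\fC(H)\mid\chi(e_s)=1\text{ for all }s>a\}\cong C_2^a.\]
Since $\HP\cong\fC(H)\cong C_2^{a+b}$, the sequence \eqref{eq:vosk} gives $A(T)\cong C_2^b$.
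\end{proof}

\begin{proof}[Justification of Example~\ref{ex:selmer}]
Let $L$ be the splitting field of $x^n-x-1$ over $\Q$. Osada \cite{Osa} showed that $\Gal(L/\Q)=S_n$ and that every non-trivial inertia group at a finite prime is generated by a transposition. An inertia group of order at most $2$ is central in $D_v$, has cyclic quotient, and here meets $A_n$ trivially. So $D_v$ is abelian and $D_v\cap A_n$ is cyclic. The same is true at the infinite place. Lemmas~\ref{lem:dual}\ref{dual2}, \ref{lem:harmless}\ref{harm2} and~\ref{lem:interval} now give a subfield with knot group $C_2^{r(n)}$. Its maximality follows from Theorem~\ref{thm:main}\ref{main1}, \ref{known3} and \eqref{eq:vosk}.
\end{proof}

\end{document}
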